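\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\setlist[enumerate,1]{label={(\arabic*)}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\trunc}[2]{\lfloor #1\rfloor_{#2}}

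\title{The Taylor expansion monad\\ from an exchange formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walch proved that Taylor expansion, at any finite or infinite order, is a
functor and a monad on every cartesian differential category in which
positive integers are invertible. We give a short proof of this theorem.
It rests on one identity: Taylor expansion commutes with the exponential
of a vector field. Functoriality and a formula for iterated expansions are
two instances of this identity, and every naturality equation is then a
change of formal variables. No partition is enumerated, and all orders are
handled together.
\end{abstract}

Automatic differentiation and the differential $\lambda$-calculus both
obtain the derivative of a program from the derivatives of its parts.
Cartesian differential categories~\cite{BCS} axiomatize the rules that make
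this possible. In such a category, the chain rule says that
$(x,u)\mapsto(f(x),f'(x)\cdot u)$ depends functorially on $f$.

Walch~\cite{Walch} extended this to all orders. His operator $\T_n$ sends
$f$ to the map that computes the coefficients of
$f(x_0+x_1\eps+\dots+x_n\eps^n)$ up to order $n$. His main theorem says
that $\T_n$ is a functor, that it satisfies the same naturality equations
as the tangent functor, and that it is a monad. The difficulty is that the
category need not have a line, a subtraction or a remainder estimate. One
cannot treat a jet as the germ of a curve, as one would in analysis.

\textbf{Contribution of the paper:}
We give a simpler proof of this theorem, under the same hypotheses and
starting from the axioms. The proof also shows that an iterated expansion
is the Taylor formula in several variables, and that every change of
variables compatible with the truncations is natural. As a complement, we
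shorten the proof of Walch's converse theorem, and we show that its
cancellativity hypothesis cannot be removed, a point left open
in~\cite{Walch}.

\textbf{Proof method:}
The proof in~\cite{Walch} embeds $\T_n$ in the $n$-fold tangent functor,
which has $2^n$ coordinates. It builds a monad structure on the latter,
expands iterated derivatives over set partitions, and counts these
partitions to transfer the equations back to $\T_n$. One transformation,
the lift, does not transfer and needs a count of its own.

We replace curves by vector fields, which exist in any cartesian
differential category. Write $f[a]$ for the Taylor expansion of $f$ on a
formal series $a$, and $L$ for the derivative along a vector field. Then
\[ f[\exp(\eta L)\,b]=\exp(\eta L)\,f[b], \]
because both sides solve the same formal differential equation. The generic
series is of the form $\exp(\eta L)\,\pi_0$, so this special case is all
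that is needed.

\textbf{Related work:}
For analytic functions, the identity above is Gr\"obner's exchange theorem
(\emph{Vertauschungssatz}) for Lie series~\cite{Groebner}. Seeing natural
transformations of jet functors as algebra morphisms, and composition of
these functors as a tensor product, goes back to Weil~\cite{Weil};
see~\cite[Ch.~VIII]{KMS} and~\cite{BS}. Leung~\cite{Leung} describes
tangent categories in this way, with algebras built from variables of
square zero. The vector field that we use is implicit in the recursion by
which Walch, adapting~\cite{HMY}, computes $\T_n$. What we add is the
observation that the exchange theorem, with parameters, holds in this
abstract setting and carries the whole proof. Flows in tangent categories
are studied in~\cite{CCL} by means of a curve object; ours are formal and
need none. The coherent Taylor expansion of~\cite{EW25} and its
extensions~\cite{TW26,EW26} concern a different setting, with partial sums,
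in which the expansion is axiomatized directly. We know of no earlier proof
of the theorem in its full generality other than the one in~\cite{Walch}.

\textbf{Outline of the paper:}
Section~\ref{sec:cdc} recalls the setting, and Section~\ref{sec:series}
states the theorem. Section~\ref{sec:functor} proves the exchange formula
and functoriality. Section~\ref{sec:monad} completes the proof with
naturality and the monad laws. Sections~\ref{sec:converse}
and~\ref{sec:sums} are complements, on the converse and on countable sums.

\section{Cartesian differential categories}\label{sec:cdc}

Fix a commutative semiring $R$ in which every positive integer is
invertible. A function between $R$-semimodules is \emph{additive} if it
preserves finite sums and the action of $R$. A category $\C$ with finite
products is \emph{cartesian left additive} if its hom-sets are
$R$-semimodules, precomposition with any morphism is additive, and so is
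postcomposition with the projections $\pi_i$. We abbreviate
$f\circ\tup{x,u}$ to $f(x,u)$, and similarly for other arities.

\begin{definition}[\cite{BCS,GL}]
A \emph{derivative} on $\C$ is a family of operators
$\D:\C(X,Y)\to\C(X\times X,Y)$ such that
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item $\D$ is additive;
\item $\D\,\id=\pi_1$ and $\D\pi_i=\pi_i\pi_1$;
\item $\D(g\circ f)=\D g(f\pi_0,\D f)$;
\item $\D f(x,u)$ is additive in $u$;
\item $\D\D f(x,0,0,u)=\D f(x,u)$;
\item $\D\D f(x,u,v,w)=\D\D f(x,v,u,w)$.
\end{enumerate}
A \emph{cartesian differential category} is a cartesian left additive
category with a derivative.
\end{definition}

By (D2) and (D3), $\D$ commutes with tupling. A morphism $f$ is
\emph{linear} if $\D f=f\pi_1$. In that case $f(u)=\D f(0,u)$ is additive
in $u$. Linear morphisms include the projections, and are closed under
composition, tupling and linear combinations.

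For $n\in\N$, let $\Sf_nX=X^{n+1}$, with projections $\pi_0,\dots,\pi_n$,
and let $\Sf_nf$ apply $f$ to each coordinate. As in~\cite{Walch}, we also
allow the order $n=\omega$ when the countable powers $\Sf_\omega X$ exist
and their projections are additive and linear.

The higher derivatives of $f\in\C(X,Y)$ are $f^{(0)}=f$ and
\begin{multline*}
f^{(k+1)}(x;u_1,\dots,u_k,y)\\
=\D f^{(k)}\big((x,u_1,\dots,u_k),(y,0,\dots,0)\big).
\end{multline*}
The next lemma is standard, see~\cite[Sec.~3]{GL}. We include a proof in
order to rely on the axioms only.

\begin{lemma}\label{lem:higher}
The morphism $f^{(k)}(x;u_1,\dots,u_k)$ is symmetric in the $u_j$ and
additive in each of them. Moreover,
\begin{multline}\label{eq:higher}
\D f^{(k)}\big((x,\vec u),(y,\vec w)\big)=f^{(k+1)}(x;\vec u,y)\\
+\sum_{j=1}^k f^{(k)}(x;u_1,\dots,u_{j-1},w_j,u_{j+1},\dots,u_k).
\end{multline}
\end{lemma}

\begin{IEEEproof}
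The case $k=0$ is the definition of $f^{(1)}$. For $k\ge1$, put
$g=f^{(k-1)}$ and $\bar u=(u,0,\dots,0)$. Then
$f^{(k)}(p,u)=\D g(p,\bar u)$, so (D3) gives
\[ \D f^{(k)}\big((p,u),(q,w)\big)=\D\D g(p,\bar u,q,\bar w). \]
Taking $(q,w)=(\bar y,0)$ and using (D6), we see that $f^{(k+1)}$ is
symmetric in its last two directions. By (D3), it also inherits the
symmetries of $f^{(k)}$. Symmetry follows by induction, and additivity then
follows from (D4).

Now take $q=0$. By (D6) and (D4),
\[ \D\D g(p,\bar u,0,\bar w)=\D\D g(p,\bar u,0,0)+\D\D g(p,0,0,\bar w), \]
which equals $f^{(k)}(p,w)$ by (D4) and (D5). This is~\eqref{eq:higher}
when only $w_k$ is nonzero among $y$ and the $w_j$. Symmetry gives the case
of each other $w_j$, the case of $y$ is a definition, and (D4) adds these
cases up.
\end{IEEEproof}

\section{Taylor expansion on formal series}\label{sec:series}

This section defines the Taylor expansion and its structure maps, and
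states the main theorem.

Consider formal power series $a=\sum_\alpha a_\alpha\eps^\alpha$ in
commuting variables $\eps_1,\dots,\eps_d$, with coefficients in $\C(Z,X)$.
Let $a_0$ be the constant coefficient and $a_+$ the sum of the other terms.
We extend $f^{(k)}(x;-,\dots,-)$ to series by expanding each direction and
multiplying the monomials. For $f\in\C(X,Y)$, define
\begin{equation}\label{eq:taylor}
f[a]=\sum_{k\ge0}\frac1{k!}\,f^{(k)}(a_0;a_+,\dots,a_+).
\end{equation}
The $k$-th term has no monomial of degree less than $k$, so each
coefficient is a finite sum. If $a$ is constant, then $f[a]=f\circ a_0$.

A \emph{substitution} $\sigma$ replaces each variable by a polynomial over
$R$ without constant term, possibly in other variables. It preserves
constant coefficients, linear combinations and products of monomials. Since
$f^{(k)}$ is additive in each direction, $\sigma$ commutes with each term
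of~\eqref{eq:taylor}, so
\begin{equation}\label{eq:subst}
\sigma(f[a])=f[\sigma a].
\end{equation}

Let $N=(n_1,\dots,n_d)$ be a list of orders, possibly empty. Put
$\Sf_N=\Sf_{n_d}\cdots\Sf_{n_1}$ and
$\pi_\alpha=\pi_{\alpha_1}\cdots\pi_{\alpha_d}$. We identify a morphism
$a:Z\to\Sf_NX$ with the series
$\sum_{\alpha\le N}(\pi_\alpha a)\,\eps^\alpha$. The identity of $\Sf_NX$
becomes the \emph{generic series}
$e_N=\sum_{\alpha\le N}\pi_\alpha\eps^\alpha$. The truncation
$\trunc{a}{N}$ erases the monomials $\eps^\alpha$ with $\alpha\not\le N$.

\begin{definition}
Let $\T_NX=\Sf_NX$ and $\T_Nf=\trunc{f[e_N]}{N}$.
\end{definition}

For a single order $n$, this is Walch's operator:
$\pi_0\T_nf=f\pi_0$ and, for $j\ge1$,
\[ \pi_j\T_nf=\sum_{k=1}^j\
\sum_{\substack{i_1+\dots+i_k=j\\ i_1,\dots,i_k>0}}
\frac1{k!}f^{(k)}(\pi_0;\pi_{i_1},\dots,\pi_{i_k}). \]
Formula~\eqref{eq:taylor} commutes with precomposition, and its coefficient
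of $\eps^\alpha$ involves only the $a_\beta$ with $\beta\le\alpha$. Hence,
for every series $a$,
\begin{equation}\label{eq:eval}
\T_Nf\circ\trunc{a}{N}=\trunc{f[a]}{N}.
\end{equation}

A substitution $\sigma$ is \emph{admissible} from $N$ to $M$ if
$\trunc{\sigma\eps^\alpha}{M}=0$ whenever $\alpha\not\le N$. It then
induces morphisms $\sigma_X=\trunc{\sigma e_N}{M}:\Sf_NX\to\Sf_MX$ that
satisfy
\begin{equation}\label{eq:adm}
\sigma_X\circ\trunc{a}{N}=\trunc{\sigma a}{M}.
\end{equation}
Each component of $\sigma_X$ is a finite linear combination of projections,
so $\sigma_X$ is linear. All the structure maps of~\cite{Walch} arise in
this way:
\[
\begin{array}{lll}
\text{projection} & \pi_0:\Sf_n\to\Id & \eps\mapsto0\\
\text{truncation} & \Sf_n\to\Sf_m\quad(m\le n) & \eps\mapsto\eps\\
\text{unit} & \iota_0:\Id\to\Sf_n & \text{no variable}\\
\text{multiplication} & \theta:\Sf_n\Sf_n\to\Sf_n & \eps,\eta\mapsto\eps,\eps\\
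\text{scaling by }r\in R & \rho_r:\Sf_n\to\Sf_n & \eps\mapsto r\eps\\
\text{lift} & \ell:\Sf_n\to\Sf_n\Sf_n & \eps\mapsto\eps\eta\\
\text{swap} & c:\Sf_n\Sf_m\to\Sf_m\Sf_n & \eps,\eta\mapsto\eta,\eps
\end{array}
\]
In coordinates, $\pi_k\theta=\sum_{i+j=k}\pi_i\pi_j$,
$\pi_k\rho_r=r^k\pi_k$, $\pi_i\pi_j\ell=\delta_{ij}\pi_i$ and
$\pi_i\pi_jc=\pi_j\pi_i$.

\begin{theorem}\label{thm:main}
In a cartesian differential category over $R$, the following holds for all
orders, finite or $\omega$.
\begin{enumerate}
\item $\T_n$ is a functor. If $f$ is linear then $\T_nf=\Sf_nf$, and the
converse holds when $n\ge1$.
\item $\T_{n_d}\cdots\T_{n_1}=\T_{(n_1,\dots,n_d)}$.
\item Every admissible substitution from $N$ to $M$ is a natural
transformation $\T_N\Rightarrow\T_M$. In particular, all the structure maps
above are natural with $\T$ in place of $\Sf$.
\item $(\T_n,\iota_0,\theta)$ is a monad. The swaps
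$c:\T_n\T_m\Rightarrow\T_m\T_n$ are distributive laws and satisfy the
Yang--Baxter equation.
\end{enumerate}
\end{theorem}

Items (1) and (4), with (3) for the structure maps, form the main theorem
of~\cite[Secs.~IV and~V]{Walch}.

\section{Functoriality of Taylor expansion}\label{sec:functor}

We prove the exchange formula, then apply it twice to obtain items (1)
and (2).

\subsection{The exchange formula}

Regard a morphism $v:Z\to Z$ as a vector field, and put $Lg=\D g(\id,v)$
for every $g$ with domain $Z$. The operator $L$ is additive and commutes
with tupling. By (D3),
\begin{equation}\label{eq:L}
L(f\circ g)=\D f(g,Lg).
\end{equation}
In particular, $L(f\circ g)=f\circ Lg$ when $f$ is linear. We let $L$ act
on series coefficientwise. For a series $b$ and a new variable $\eta$, put
\[ \exp(\eta L)\,b=\sum_{j\ge0}\frac{\eta^j}{j!}\,L^jb. \]

\begin{proposition}[Exchange formula]\label{prop:exchange}
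For every $f\in\C(X,Y)$ and every series $b$ over $\C(Z,X)$,
\[ f[\exp(\eta L)\,b]=\exp(\eta L)\,f[b]. \]
\end{proposition}

\begin{IEEEproof}
Let $a=\exp(\eta L)\,b$ and $\partial=\partial/\partial\eta$, so that
$\partial a=La$. Write $x=a_0$ and $h=a_+$, and let $h^k$ stand for $k$
copies of $h$. For both $\delta=\partial$ and $\delta=L$,
\[ \delta f^{(k)}(x;h^k)
=f^{(k+1)}(x;h^k,\delta x)+k\,f^{(k)}(x;h^{k-1},\delta h), \]
where the last term is absent if $k=0$. For $\delta=\partial$, this is the
Leibniz rule on monomials, since $\partial x=0$. For $\delta=L$, it
is~\eqref{eq:L} followed by~\eqref{eq:higher}. In both cases, symmetry
makes the $k$ terms that contain $\delta h$ equal.

Divide by $k!$ and sum over $k$. Since $\delta x+\delta h=\delta a$,
\[ \delta f[a]=\sum_{k\ge0}\frac1{k!}\,f^{(k+1)}(x;h^k,\delta a). \]
The right side depends on $\delta$ only through $\delta a$. Therefore
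$\partial f[a]=Lf[a]$. Writing $f[a]=\sum_jy_j\eta^j$, this says that
$(j+1)\,y_{j+1}=Ly_j$, so $f[a]=\exp(\eta L)\,y_0$. Finally $y_0=f[b]$,
by~\eqref{eq:subst} for $\eta\mapsto0$.
\end{IEEEproof}

\subsection{Composition and iteration}

On $Z=\Sf_nW$, take for $v$ the \emph{shift}, defined by
$\pi_jv=(j+1)\pi_{j+1}$, with $\pi_{n+1}=0$ if $n$ is finite. Projections
are linear, so $L\pi_j=(j+1)\pi_{j+1}$. The generic series in the variable
$\eta$ is therefore
\begin{equation}\label{eq:generic}
e_n=\exp(\eta L)\,\pi_0.
\end{equation}
The exchange formula for the constant series $\pi_0$ now gives, for every
$f$ with domain $W$,
\begin{equation}\label{eq:lie}
f[e_n]=\exp(\eta L)(f\pi_0).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(1)]
By~\eqref{eq:lie} and the exchange formula,
\[ g[f[e_n]]=g[\exp(\eta L)(f\pi_0)]=\exp(\eta L)(gf\pi_0)=(gf)[e_n]. \]
Truncating and using~\eqref{eq:eval}, we get $\T_ng\circ\T_nf=\T_n(gf)$.

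A linear $f$ commutes with $L$ and with scalars, so \eqref{eq:lie}
and~\eqref{eq:generic} give $\T_nf=\Sf_nf$. In particular $\T_n\id=\id$.
The converse follows from $\pi_1\T_nf=\D f(\pi_0,\pi_1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(2)]
By induction, it suffices to show that $\T_n\T_Nf=\T_{(N,n)}f$. Take
$W=\Sf_NX$, and let $b=\sum_{\alpha\le N}\pi_\alpha\pi_0\,\eps^\alpha$ be
the series of $\pi_0:\Sf_nW\to W$. By~\eqref{eq:generic},
$\exp(\eta L)\,b=e_{(N,n)}$, so the exchange formula reads
\[ f[e_{(N,n)}]=\exp(\eta L)\,f[b]. \]
Let $\alpha\le N$ and $j\le n$. The coefficient of $\eps^\alpha\eta^j$ on
the left is $\pi_\alpha\pi_j\T_{(N,n)}f$. On the right, by~\eqref{eq:eval}
and the linearity of $\pi_\alpha$, it is
\[ \pi_\alpha\circ\tfrac1{j!}L^j(\T_Nf\circ\pi_0). \]
This equals $\pi_\alpha\pi_j\T_n\T_Nf$, by~\eqref{eq:lie} applied to
$\T_Nf$.
\end{IEEEproof}

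\begin{remark}
Walch also proves functoriality for a variant $\overline\T_n$ without
coefficients. Its recursive definition says that
$\pi_j\overline\T_nf=L^j(f\pi_0)$, where $L$ now comes from the unweighted
shift $\pi_jv=\pi_{j+1}$. For this $L$, the exchange formula gives
$\Delta\circ\overline\T_nf=\T_nf\circ\Delta$, where $\Delta$ is the
isomorphism $\tup{\pi_j/j!}_j$. So $\overline\T_n$ is a functor too.
\end{remark}

\section{Naturality and the monad laws}\label{sec:monad}

Item (2) identifies every composite of Taylor functors with some $\T_N$.
The remaining items are thus statements about substitutions.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(3)]
By \eqref{eq:eval}, \eqref{eq:subst} and~\eqref{eq:adm}, in this order,
\[ \T_Mf\circ\sigma_X=\trunc{f[\sigma e_N]}{M}
=\trunc{\sigma(f[e_N])}{M}=\sigma_Y\circ\T_Nf. \]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(4)]
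Since $\sigma_X$ is linear, $\T_n\sigma_X=\Sf_n\sigma_X$. Hence both
$\T_n\sigma_X$ and $\sigma_{\T_nX}$ are induced by $\sigma$, extended so as
to fix one more variable. By~\eqref{eq:adm}, composing induced morphisms
amounts to composing substitutions. It is therefore enough to follow the
variables along the two paths of each diagram.

Name the variables of $\T_n$ by $\eps,\eps',\eps''$ and those of $\T_m$ by
$\eta,\eta'$. In the unit diagrams, for the monad and for the distributive
law, both paths fix the only variable of the source. In the associativity
diagram, both send $\eps,\eps',\eps''$ to $\eps$. In the two multiplication
diagrams of the distributive law, both paths are
$(\eps,\eps',\eta)\mapsto(\eps,\eps,\eta)$ in one, and
$(\eps,\eta,\eta')\mapsto(\eps,\eta,\eta)$ in the other. In the
Yang--Baxter equation, both paths reverse the order of three variables.
\end{IEEEproof}

\begin{remark}
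The embedding of $\T_n$ in $(\T_1)^n$ on which the proof of~\cite{Walch}
is built is the substitution
$\eps\mapsto\eps_1+\frac12\eps_2+\dots+\frac1n\eps_n$. Its naturality is a
further instance of item (3).
\end{remark}

\section{The converse}\label{sec:converse}

Substitutions also give a short proof that the naturality equations
characterize Taylor expansion. In this section $n\ge1$, and $\C$ is only
assumed to be cartesian left additive.

\begin{definition}[{\cite[Sec.~VI]{Walch}}]
An \emph{order $n$ Taylor expansion} is a functor $\U$ with
$\U X=\Sf_nX$ that agrees with $\Sf_n$ on all projections, on
$\pi_0+\pi_1$ and on each $r\cdot\id$, and for which $\pi_0$, $\iota_0$,
$\theta$, $\rho_r$, $\ell$ and $c$ are natural.
\end{definition}

By Theorem~\ref{thm:main}, every derivative yields such a functor, from
which it can be read back. The next theorem is Walch's converse. The
splitting of $a$ and the doubling of the variable in its proof are his
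ideas. We apply them directly to an arbitrary series, which removes the
need for his preliminary induction on the coordinates.

\begin{theorem}\label{thm:converse}
Let $\U$ be an order $n$ Taylor expansion.
\begin{enumerate}
\item $\dd f(x,u)=\pi_1\U f(x+u\eps)$ defines a derivative. Let $\T_n$ be
the functor built from it.
\item If $\U f$ and $\T_nf$ agree on all series $x+u\eps$ for all $f$,
then $\U=\T_n$.
\item If addition in $\C$ is cancellative, then $\U=\T_n$. In that case,
derivatives and order $n$ Taylor expansions are in bijection.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Put $\uu_jf=\pi_j\U f$. The first conditions on $\U$ imply that $\uu_j$
preserves tuples and linear combinations, and that
$\pi_j\pi_k\U\U f=\uu_k\uu_jf$. Let $b(\eps,\eta)$ be a morphism into
$\Sf_n\Sf_nX$, and let $1\le i\le n$. The naturality of $\theta$ and
$\pi_0$ gives
\begin{multline}\label{eq:split}
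\uu_if(\theta b)=\uu_if(b(\eps,0))+\uu_if(b(0,\eps))\\
+\sum_{0<j<i}\uu_{i-j}\uu_jf(b).
\end{multline}
Call the last sum $Q_i(b)$. Given $a:Z\to\Sf_nX$, take
$b=a_0+a_1\eps+\eta\sum_{j\ge2}a_j\eps^{j-1}$. Then $\theta b=a$, and
$b(0,\eps)$ is constant, so the naturality of $\iota_0$ yields
\begin{equation}\label{eq:line}
\uu_if(a)=\uu_if(a_0+a_1\eps)+Q_i(b).
\end{equation}
In particular, $\uu_1f(a)=\dd f(a_0,a_1)$.

(1) Axioms (D1)--(D3) now follow from the first conditions on $\U$ and
functoriality. Axiom (D4) follows from the naturality of $\rho_r$ and
from~\eqref{eq:split} with $i=1$ and $b=x+u\eps+v\eta$. For any $b$ we have
$\uu_1\uu_1f(b)=\dd\dd f(b_{00},b_{10},b_{01},b_{11})$, so the naturality
of $\ell$ and $c$ gives (D5) and (D6).

(2) and (3) By Theorem~\ref{thm:main}, $\T_n$ is also a Taylor expansion,
so it satisfies \eqref{eq:split} and~\eqref{eq:line}. We show by induction
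on $i$ that $\pi_i\U f=\pi_i\T_nf$ for all $f$. This is known for $i\le1$.
For $i\ge2$, the induction hypothesis implies that $Q_i$ is the same for
both functors. Then~\eqref{eq:line} proves (2). For (3), take
$b=a(\eps+\eta)$ in~\eqref{eq:split}. Since $\theta b=\rho_2a$, we get
\[ 2^i\,\uu_if(a)=2\,\uu_if(a)+Q_i(b). \]
After cancellation, $\uu_if(a)=Q_i(b)/(2^i-2)$, and the same holds
for~$\T_n$.
\end{IEEEproof}

\begin{example}
Item (3) fails without cancellativity, for every $n\ge2$ including
$\omega$. Let $R=\{0,1\}$ with $1+1=1$, so that all positive integers are
invertible. Let $\C$ be the category of countable sets and matrices over
$R[[t]]$, whose products are disjoint unions. Write a morphism as
$f=\sum_st^sf_s$, with each $f_s$ a matrix over $R$. For $q\in\{2,3\}$, put
\[ \U f\circ a=\Big\lfloor\sum_{s\ge0}t^sf_s\circ
a\big(\eps^{q^s}\big)\Big\rfloor_n. \]
This is a functor, since $q^sq^{s'}=q^{s+s'}$, and it agrees with $\Sf_n$
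on matrices over $R$. The iterate $\U\U f$ is given by the same formula,
with both variables raised to the power $q^s$. Each structure map commutes
with raising all variables to the power $q$; for $\rho_r$, this uses
$r^q=r$. Hence $\U$ is a Taylor expansion. Both values of $q$ give the
derivative $\dd f(x,u)=f_0u$. Yet the coefficient of $\eps^2$ in
$\U(t\cdot\id)(u\eps)$ is $tu$ for $q=2$ and $0$ for $q=3$.
\end{example}

\section{Countable sums}\label{sec:sums}

For completeness, we restate the argument of~\cite[Sec.~VII]{Walch} in the
present notation. Suppose that $\C$ is a cartesian differential category
with countable sums, in the sense that the semimodule operations and the
additivity conditions of Section~\ref{sec:cdc} extend to such sums. Let $a$
be a series in one variable and $s=\sum_{i\ge1}a_i$. By additivity in each
direction, the coefficients of~\eqref{eq:taylor} add up to
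\[ \sum_{k\ge0}\frac1{k!}\,f^{(k)}(a_0;s,\dots,s). \]
The family $\sum_i\pi_i$ is a natural transformation
$\T_\omega\Rightarrow\Id$ exactly when this sum equals $f(a_0+s)$ for all
$f$ and $a$. Every pair $(a_0,s)$ comes from some series, so this happens
exactly when every morphism is the sum of its Taylor series. This is the
equivalence by which Walch relates such categories to the models
of~\cite{EW25}.

\section{Conclusion}

The functor and monad structures of Taylor expansion come from two facts
about the series $f[a]$: it commutes with substitutions, and it commutes
with the exponential of a vector field. Only the second needs a
computation. Vector fields also make sense in tangent categories, and it
would be interesting to know whether the exchange formula leads to jet
functors there, as hoped for in~\cite{Walch}.

\end{document}
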